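# A short proof of the Guralnick–Haran lifting theorem for Frobenius groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick and Haran proved that a profinite Frobenius group with procyclic kernel can be lifted through any epimorphism, with a prescribed lift of its complement. They deduced that the Frobenius groups $C\ltimes\hat{\mathbb Z}_\pi$ occur in free profinite products of two finite groups. We give a short proof of the full theorem. It needs no analysis of linear or unitary groups, no Shintani descent, and no solvability theorem for fixed-point-free automorphisms. The classification of finite simple groups is used once, through the standard description of their automorphism groups.

## 1. Introduction

Throughout, $C=\langle c\rangle$ is a cyclic group of finite order $n>1$, and groups act on the right.

Let $C$ act on a procyclic (possibly finite) group $K$. Call the action *Frobenius* if $C$ acts faithfully on $K/K^p$ for every prime $p$ dividing the order of $K$. Equivalently, for each such $p$, the number $n$ divides $p-1$ and $C$ acts faithfully on the Sylow $p$-subgroup of $K$. In this situation:

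$$
\text{each } 1\ne d\in C \text{ acts as } k\mapsto k^{m}, \text{ with } m\in\hat{\mathbb Z} \text{ and } m-1 \text{ prime to } |K|. \tag{1}
$$

If also $K\neq1$, then $C\ltimes K$ is a *$C$-Frobenius group*, as in [GH, Lemma 2.1] and [Z]. In particular, $|C|$ and $|K|$ are coprime.

**Theorem** (Guralnick–Haran [GH, Theorem 5.1]). *Let $G$ be a profinite group containing $C$. Let $\varphi\colon G\to F=C\ltimes K$ be a continuous epimorphism onto a $C$-Frobenius group that restricts to the identity on $C$. Then $G$ has a closed $C$-Frobenius subgroup $H=C\ltimes X$ such that $\varphi(H)=F$ and the orders of $H$ and $F$ have the same prime divisors.*

**Corollary** ([GH, Corollary 5.2]). *Let $B$ be a finite group with an epimorphism onto $C$. Then every $C$-Frobenius group $C\ltimes\hat{\mathbb Z}_\pi$ embeds in the free profinite product $B\amalg C$, by a map that is the identity on $C$.*

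### Previous work

Herfort and Ribes listed the possible closed solvable subgroups of free profinite products [HR1]. They realized the Frobenius groups on their list inside free *prosolvable* products [HR2]. The Corollary settled the profinite case [RZ, Open Question 9.5.5], and with $n=6$ and $\pi=\{7\}$ it answered a question of Pop [P]. The case where $n$ is a prime power has an elementary proof, due to Guralnick and Haran and independently to A. Zalesski and P. Zalesskii; see [GH, §1 and Remark 4.6].

For general $n$, the only proof I know of is that of [GH], which is also the source cited in Zalesskii's later description of prosolvable subgroups [Z]. Its central step shows that every automorphism of a simple group $S=\mathrm{PSL}_d(q)$ or $\mathrm{PSU}_d(q)$ normalizes a nontrivial proper subgroup whose $S$-class is invariant under all of $\operatorname{Aut}(S)$. That statement fails for some other simple groups (see [GH, §3] and [H]), and its proof uses the particular structure of these two families.

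### What is new

The statements above are those of [GH]; the contribution here is the simpler proof.

1. Once $C$ normalizes a subgroup, invariance of its class has to be checked only under the Frobenius *kernel*. In the one difficult case, the kernel induces only inner-diagonal automorphisms. For these there is a short lemma valid for every nonabelian simple group (§2). It replaces the work on $\mathrm{PSL}$ and $\mathrm{PSU}$ in [GH, 3.5–3.9], including Shintani descent.
2. The lemma has no faithfulness hypothesis and allows fixed-point-free automorphisms. This removes the reduction to a faithful action, with its second induction, and the regrouping of simple factors (Part C and Case III of the proof of [GH, Theorem 4.5]). It also removes the classification-dependent theorem that every automorphism of a nonsolvable finite group has a nontrivial fixed point [GH, Lemma 3.2].
3. A trace identity replaces the eigenspace argument for abelian kernels. A compactness argument for a single element replaces the fibre product construction [GH, Lemma 4.1].

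From [GH] I keep the induction on a minimal normal subgroup, the Frattini argument for a product of subgroups of the simple factors, the use of Sylow subgroups for prime powers, and the deduction of the Corollary. The distinction between semisimple and unipotent fixed points, and the fact that the kernel acts diagonally, also appear there for $\mathrm{PSL}$ and $\mathrm{PSU}$. No result of [GH] is assumed.

The proof is not free of the classification. It uses it in fact (A) below, and only when $n$ is not a prime power.

## 2. A lemma on simple groups

Let $S$ be a finite nonabelian simple group, identified with $\operatorname{Inn}(S)$. If $S$ is of Lie type, fix a description $S=O^{\ell'}(\mathbf G_\sigma)$. Here $\mathbf G$ is an adjoint simple algebraic group in characteristic $\ell$, and $\mathbf G_\sigma$ is the group of fixed points of a Steinberg endomorphism. Let $\hat S=\mathbf G_\sigma$ be the group of inner-diagonal automorphisms of $S$. For all other $S$, including the Tits group, put $\hat S=S$. In every case $\hat S\trianglelefteq \operatorname{Aut}(S)$.

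Call a subgroup $U\le S$ *stable* if every $\hat S$-conjugate of $U$ is an $S$-conjugate of $U$. For example, Sylow subgroups are stable. We use three textbook facts.

**(A)** *The derived subgroup of $\operatorname{Aut}(S)/\hat S$ has order $1$ or $3$.*

For groups of Lie type, this quotient is abelian except in untwisted type $D_4$, where it is the direct product of a cyclic group and $\mathrm{Sym}(3)$ [GLS, Theorem 2.5.12]. By the classification, the remaining groups are alternating, sporadic or the Tits group, and these have $|\operatorname{Out}(S)|\le 4$.

**(B)** *If $S$ is of Lie type, every subgroup of prime order different from $\ell$ is stable.*

Such a subgroup lies in a $\sigma$-invariant maximal torus $\mathbf T$. The torus centralizes it, and $\hat S=\mathbf T_\sigma S$ by the Lang–Steinberg theorem. See [GLS, Theorem 4.2.2(j)].

**(C)** *If $S$ is of Lie type and $1\ne U=O_\ell(N_S(U))$, then $U$ is stable.*

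By the Borel–Tits theorem [GLS, Theorem 3.1.3 and its corollaries], $U$ is the unipotent radical of a parabolic subgroup. Every parabolic subgroup is $S$-conjugate to a standard one, and diagonal automorphisms normalize the standard ones.

**Lemma.** *Every $\gamma\in\operatorname{Aut}(S)$ normalizes a stable subgroup $U$ with $1<U<S$.*

*Proof.* Suppose first that $C_S(\gamma)=1$; here the argument is classical [G, §10.1]. The $S$-class of $\gamma$ has $|S|$ elements, so it is the whole coset $\gamma S$. By Sylow's theorem, some element of this coset normalizes a nontrivial Sylow subgroup of $S$. Hence so does $\gamma$.

Otherwise $\gamma$ fixes an element $h$ of prime order. If $S$ is not of Lie type, then $\hat S=S$ and we take $U=\langle h\rangle$. If $S$ is of Lie type and $h$ does not have order $\ell$, the same choice works by (B).

In the remaining case, let $U$ be maximal among the $\gamma$-invariant $\ell$-subgroups of $S$ containing $h$. Then $O_\ell(N_S(U))$ is $\gamma$-invariant and contains $U$, so it equals $U$. Now apply (C). ∎

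## 3. The finite case

**Proposition.** *Let $C$ act on a finite group $M$. Let $A$ be a $C$-invariant normal subgroup such that $K=M/A$ is cyclic and the action on $K$ is Frobenius. Then $M=XA$ for some $C$-invariant cyclic subgroup $X$.*

We may always discard the Sylow subgroups of $X$ for primes not dividing $|K|$. Then $X/X^p\cong K/K^p$ equivariantly for all $p$, so the action on $X$ is Frobenius too.

*Proof.* Put $G=C\ltimes M$. We use induction on $|A|$, the case $A=1$ being trivial.

Suppose that $1<B<A$ with $B\trianglelefteq G$. Induction applied to $(M/B,A/B)$ gives a $C$-invariant cyclic group $Y/B$, with Frobenius action, such that $YA=M$. Induction applied to $(Y,B)$ then finishes the proof. So we may assume that $A$ is a minimal normal subgroup of $G$.

It also suffices to find a *proper* $C$-invariant subgroup $Y<M$ with $YA=M$, since induction then applies to $(Y,Y\cap A)$.

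### Case 1: $M$ is abelian

Here $A$ is a $p$-group for some prime $p$. If $p\nmid |K|$, let $Y$ be the Hall $p'$-subgroup of $M$.

Otherwise $p\nmid n$. By Maschke's theorem, $AM^p/M^p$ has a $C$-invariant complement $Y/M^p$ in $M/M^p$. Then $YA=M$, and we are done unless $Y=M$. In that event $A\le M^p$. So $M/M^r$ is a quotient of $K$ for every prime $r$, and $M$ itself is cyclic.

### Case 2: $A$ is abelian and $M$ is not

Write $M=XA$ with $X=\langle x\rangle$. We show that a conjugate of $X$ is $C$-invariant.

Since $M$ is nonabelian, $C_A(x)=C_A(M)$ is a proper subgroup of $A$. It is normal in $G$, so it is trivial. Thus $X\cap A=1$, and hence $N_A(X)=C_A(X)=1$. Moreover, the $A$-class of $x$ is all of $xA$. Every complement to $A$ in $M$ meets $xA$ and is therefore $A$-conjugate to $X$.

Applying this to $X^c$, we find $a\in A$ such that $ca$ normalizes $X$. Since $c^n=1$, we have $(ca)^n\in N_A(X)=1$. View $A$ additively as a right $\mathbb Z[C\ltimes K]$-module. Then this equation reads
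$$a\nu=0,\qquad\text{where } \nu=\sum_{d\in C}d .$$

By (1), $C$ permutes $K\smallsetminus\{1\}$ freely. Let $R$ be a set of orbit representatives, and put $\theta=-\sum_{k\in R}k$. The element $\sum_{k\in K}k$ maps $A$ into $C_A(M)=0$. Therefore
$$\sum_{d\in C}d\,\theta\, d^{-1}=1-\sum_{k\in K}k$$
acts as the identity on $A$. Since $C$ acts trivially on $A/A(1-c)$, the usual trace argument gives
$$a=\sum_{d\in C}a\,d\,\theta\, d^{-1}\equiv\sum_{d\in C}a\,d\,\theta=a\nu\theta=0 \pmod{A(1-c)} .$$
So $a=b(1-c)$ for some $b\in A$. In $G$ this says that $ca=b^{-1}cb$. Hence $c$ normalizes $bXb^{-1}$, as required.

### Case 3: $A$ is nonabelian

Now $A$ is the direct product of a set $\Delta$ of nonabelian simple groups, permuted transitively by $G/A=C\ltimes K$.

*Choice of a factor.* Let $\Delta_1$ be a $K$-orbit in $\Delta$, and let $D$ be its setwise stabilizer in $C$. Choose a base point to identify $\Delta_1$ with a quotient of $K$. By (1), each $1\neq d\in D$ acts on $\Delta_1$ as an affine map $u\mapsto vu^m$ with $m-1$ prime to $|K|$. Such a map has exactly one fixed point.

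Let $S\in\Delta_1$ be fixed by a generator of $D$. Then $S$ has stabilizer $D$ in $C$, and every other member of $\Delta_1$ has trivial stabilizer in $C$. Since $C$ permutes the $K$-orbits transitively,

$$C \text{ acts freely on the factors outside the } C\text{-orbit of } S. \tag{2}$$

Put $M_1=N_M(S)$. If $dy$ normalizes $S$, with $d\in C$ and $y\in M$, then $d$ stabilizes $\Delta_1$. Hence $N_G(S)=DM_1$.

*Choice of a subgroup of $S$.* We claim that there is a $D$-invariant subgroup $U$, with $1<U<S$, all of whose $M_1$-conjugates are $S$-conjugates.

Suppose that $D$ is a $q$-group for a prime $q$, allowing $D=1$. Choose a prime divisor $r$ of $|S|$, taking $r=q$ if possible. The number of Sylow $r$-subgroups of $S$ is prime to $q$. So $D$ normalizes one of them, and we take it as $U$.

Otherwise $n\ge6$, so $3\nmid|K|$. By (1), $M_1/A=[M_1/A,D]$. The natural homomorphism
$$N_G(S)/A\longrightarrow \operatorname{Aut}(S)/\hat S$$
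therefore sends $M_1/A$ into the derived subgroup. By (A), the image of $M_1/A$ is trivial. Thus $M_1$ acts on $S$ by elements of $\hat S$. The Lemma, applied to the automorphism induced by a generator of $D$, proves the claim.

*The Frattini argument.* For $T\in\Delta$, let $\mathcal U_T$ be the set of $G$-conjugates of $U$ contained in $T$. If $U^g\le S$, then $g\in N_G(S)=DM_1$. So $\mathcal U_S$ is a single $S$-class by the claim. By conjugation, each $\mathcal U_T$ is a single $T$-class.

Choose subgroups $U_T\in\mathcal U_T$ such that $U_{T^d}=(U_T)^d$ for all $d\in C$, as follows. On the $C$-orbit of $S$, put $U_{S^d}=U^d$; this is well defined because $D$ normalizes $U$. On each other orbit, choose one $U_T$ arbitrarily and translate it by $C$; this is well defined by (2).

The subgroup $V=\prod_{T\in\Delta}U_T$ is $C$-invariant. Every $G$-conjugate of $V$ is again a product of one member of each $\mathcal U_T$, so it is $A$-conjugate to $V$. Hence the $C$-invariant subgroup $Y=N_M(V)$ satisfies $YA=M$. It is proper because $V\cap S=U$ is not normal in $S$. ∎

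## 4. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* Put $M=\varphi^{-1}(K)$, and let $k$ be a topological generator of $K$. For each open normal subgroup $N$ of $G$ contained in $M$, put
$$E_N=\{x\in\varphi^{-1}(k) : x^c\in\langle x\rangle N\}.$$
This set is closed, since the condition $x^c\in\langle x\rangle N$ depends only on $xN$.

It is also nonempty. Indeed, apply the Proposition to $M/N$ and its quotient $K/\varphi(N)$. We obtain a $C$-invariant cyclic subgroup $Y/N$ with $\varphi(Y)=K$. Subgroups of a finite cyclic group are characteristic, so any $x\in Y$ with $\varphi(x)=k$ lies in $E_N$.

Since $E_{N\cap N'}\subseteq E_N\cap E_{N'}$, compactness gives an element $x$ lying in every $E_N$. Then $x^c\in\overline{\langle x\rangle}$, so $C$ normalizes the procyclic group $\overline{\langle x\rangle}$.

Let $X$ be the product of the Sylow subgroups of $\overline{\langle x\rangle}$ for the primes dividing $|K|$. Then $X$ is $C$-invariant, $\varphi(X)=K$, and $\varphi$ induces equivariant isomorphisms $X/X^p\cong K/K^p$ for all $p$. So the action on $X$ is Frobenius. As $C\cap X\le C\cap M=1$, the group $H=CX=C\ltimes X$ has all the required properties. ∎

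*Proof of the Corollary.* Let $\beta\colon B\to C$ be an epimorphism, and let $k$ be a topological generator of $K=\hat{\mathbb Z}_\pi$. Define $\varphi\colon B\amalg C\to C\ltimes K$ to be the identity on $C$ and $b\mapsto\beta(b)^k$ on $B$. Its image contains $c$ and $(c^k)^{-1}c=k^{-1}k^c$. The latter generates $K$ by (1), so $\varphi$ is onto.

Take $H=C\ltimes X$ as constructed above. The procyclic pro-$\pi$ group $X$ maps onto $\hat{\mathbb Z}_\pi$. This map is an isomorphism, because every proper quotient of $\mathbb Z_p$ by a closed subgroup is finite. Hence $\varphi|_H$ is an isomorphism, and its inverse is the required embedding. ∎

## References

[G] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, New York, 1980.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Math. Surveys Monogr. 40.3, Amer. Math. Soc., 1998.

[GH] R. M. Guralnick and D. Haran, *Frobenius subgroups of free profinite products*, Bull. London Math. Soc. 43 (2011); arXiv:1001.3599. Numbering follows the arXiv version.

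[H] S. Harper, *Totally deranged elements of almost simple groups and invariable generating sets*, arXiv:2304.10213.

[HR1] W. Herfort and L. Ribes, *Solvable subgroups of free products of profinite groups*, in: Group Theory (Singapore, 1987), de Gruyter, 1989.

[HR2] W. Herfort and L. Ribes, *Frobenius subgroups of free products of prosolvable groups*, Monatsh. Math. 108 (1989).

[P] F. Pop, *On prosolvable subgroups of profinite free products and some applications*, Manuscripta Math. 86 (1995), 125–135.

[RZ] L. Ribes and P. Zalesskii, *Profinite Groups*, Springer, 2000.

[Z] P. A. Zalesskii, *Prosoluble subgroups of free profinite products*, arXiv:2312.09315.
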